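\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ult}{ult}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\fB}{\mathfrak B}
\newcommand{\er}{\mathbb R}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\begin{document}

\title{Short proofs for $\omega$-Corson and $\kappa$-Corson compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact space is $\omega$-Corson if it embeds into a $\sigma$-product of real lines, and NY compact if it embeds into a $\sigma$-product of metrizable compacta. Marciszewski, Plebanek and Zakrzewski, extending a theorem of Nakhmanson and Yakovlev, characterized both classes by covering properties. We prove both characterizations, including the part due to Nakhmanson and Yakovlev, by one short cycle of implications.

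We also give an elementary proof of their theorem that a Boolean algebra of regular size $\kappa$ with the subsequential completeness property is not $\kappa$-Corson. This proof works for singular $\kappa$ as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be an infinite cardinal. The \emph{$\kappa$-Corson compacta} are, up to homeomorphism, the compact subsets of the spaces
\[\Sigma_\kappa(\er^\Gamma)=\{x\in\er^\Gamma: |\supp(x)|<\kappa\},\qquad\text{where } \supp(x)=\{\gamma: x(\gamma)\ne0\}.\]
For $\kappa=\omega$ this is a $\sigma$-product of lines. Allowing arbitrary metrizable compacta as factors, one gets the larger class of \emph{NY compacta}.

Nakhmanson and Yakovlev \cite{NY}, continuing \cite{Ya}, proved that a compact space is NY compact exactly when it has a closure-preserving cover by metrizable compacta. The leading result of Marciszewski, Plebanek and Zakrzewski \cite[Theorems 4.1 and 4.6]{MPZ} adds a characterization by hereditary metacompactness and a form of scatteredness, and gives the analogous description of $\omega$-Corson compacta. Their proof quotes the theorem from \cite{NY}. It builds the embedding by transfinite induction on a Cantor--Bendixson height, using a refinement lemma for $\sigma$-products to glue the embeddings already obtained. Avil\'es and Krupski \cite{AK} later weakened metacompactness to the metalindel\"of property, by an argument which relies on these results.

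This note contains the following.

\begin{enumerate}[(A)]
\item In section \ref{sec_char} we prove both characterizations in full, using only textbook facts. The embedding is obtained without derivatives or induction. We observe that there is a largest open set with a certain covering property and that this set is the whole space. A single formula then defines the embedding. We also derive hereditary metacompactness directly from a closure-preserving cover, so that the theorem of \cite{NY} is a consequence of the proof and not an ingredient.
\item In section \ref{sec_ba} we reprove \cite[Theorem 10.3]{MPZ}, on Boolean algebras with the subsequential completeness property. A recursion of length $\omega$ replaces the chain of retractions, the stationary set and the pressing down lemma. The cardinal no longer has to be regular, so we obtain a complete answer to the question of Bonnet, Kubi\'s and Todor\v{c}evi\'c \cite{BKT} which motivated that theorem.
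\end{enumerate}

The two sections are independent. Earlier ideas are credited where they are used.

\section{Preliminaries}

\subsection{Topological notions}
All spaces are Tikhonov, $I=[0,1]$, and $w(X)$ is the weight of $X$. An indexed family of sets is \emph{point-finite} if each point lies in the sets with only finitely many indices. A space is \emph{metacompact} if its open covers have point-finite open refinements. If all open subspaces of a space are metacompact, then so are all its subspaces.

A family of closed sets is \emph{closure-preserving} if each of its subfamilies has closed union. A family is \emph{$T_0$-separating} if, for any two distinct points, some member contains just one of them.

In a compact space the cozero sets are $\sigma$-compact, form a base, and are closed under countable unions. This gives the following.

\begin{lem}\label{coz}
If $L$ is a Lindel\"of subset of an open set $V$ in a compact space, then $L\sub O\sub V$ for some cozero, hence $\sigma$-compact, set $O$.
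\end{lem}

\begin{lem}\label{meta}
A space with a point-finite cover by open $\sigma$-compact sets is metacompact.
\end{lem}

\begin{proof}
Each of these sets is Lindel\"of, hence paracompact. Given an open cover, choose a point-finite open refinement of its trace on each of them, and put the refinements together.
\end{proof}

\subsection{$\sigma$-products}
Given spaces $X_\gamma$ with base points $a_\gamma$, and $x\in\prod_{\gamma\in\Gamma}X_\gamma$, we write $\supp(x)=\{\gamma: x(\gamma)\ne a_\gamma\}$. The \emph{$\sigma$-product} is the subspace of points with finite support. In lines and cubes the base point is $0$.

\subsection{Finite sets of ordinals}
For distinct finite sets of ordinals, let $s\prec t$ mean that the largest element of their symmetric difference belongs to $t$. This is the usual well-ordering, in which $\{\alpha_1>\dots>\alpha_k\}$ is compared as the ordinal $\omega^{\alpha_1}+\dots+\omega^{\alpha_k}$. Every set is preceded by its proper subsets.

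\begin{lem}\label{order}
Let $s_0\prec s_1\prec\dots$ be finite sets of ordinals. After finitely many terms are discarded, every finite union of terms precedes some term.
\end{lem}

\begin{proof}
Let $u$ be the $\prec$-least set above all $s_n$. Then each $t\prec u$ precedes some $s_n$. Put $\gamma=\min u$ and $r=u\sm\{\gamma\}$. Since $r\prec u$, the interval $\{t: r\preceq t\prec u\}$ contains almost all $s_n$. This interval consists exactly of the sets $r\cup t'$, where $t'$ is a finite set of ordinals below $\gamma$. Hence it is closed under finite unions.
\end{proof}

\section{Characterizing NY compacta and $\omega$-Corson compacta}\label{sec_char}

The next two statements are Theorems 4.1 and 4.6 of \cite{MPZ}, with the conditions numbered in parallel. In the first one, the equivalence of (i), (ii) and (iv) comes from \cite{NY}.

\begin{thm}\label{thm_ny}
The following are equivalent for a compact space $K$:
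\begin{enumerate}[(i)]
\item $K$ is NY compact;
\item some closure-preserving family of metrizable compacta covers $K$;
\item $K$ is hereditarily metacompact, and every nonempty $A\sub K$ has a nonempty relatively open subset of countable weight;
\item there are countable families $\cU_\gamma$, $\gamma\in\Gamma$, of cozero subsets of $K$ such that $\bigcup_\gamma\cU_\gamma$ is $T_0$-separating and $(\bigcup\cU_\gamma)_{\gamma\in\Gamma}$ is point-finite.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm_oc}
The following are equivalent for a compact space $K$:
\begin{enumerate}[(i)]
\item $K$ is $\omega$-Corson;
\item some closure-preserving family of finite-dimensional metrizable compacta covers $K$;
\item $K$ is hereditarily metacompact, and every nonempty $A\sub K$ has a nonempty relatively open subset of countable weight and finite dimension.
\end{enumerate}
\end{thm}

We prove them together. For Theorem \ref{thm_ny}, \emph{small} means ``of countable weight''. For Theorem \ref{thm_oc}, it means ``of countable weight and finite covering dimension''. In both cases subspaces of small spaces are small. By the embedding theorems of Urysohn and of Menger and N\"obeling, a small space embeds into a cube $I^d$, with $d=\omega$ in the first case and $d<\omega$ in the second (see \cite{En1,En2}).

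\subsection{The embedding}
Condition (iii) lets us isolate a small piece of any set by an open set. The point of the next proof is that, for finite sets, these open sets can be drawn from one point-finite family. Passing to the union of all well-behaved open sets is a familiar device for scattered spaces. The covering property used here is related to the point-finite expansions of scattered partitions of Junnila, Smith and Telg\'arsky \cite{JST}. Maps of the form $(h,h\cdot e)$ are also used in \cite[Theorem 4.5]{MPZ}.

\begin{prp}\label{embed}
In both theorems, (iii) implies (i).
\end{prp}

\begin{proof}
Call an open set $G\sub K$ \emph{tame} if there are a point-finite family $(W_i)$ of open subsets of $G$ and small compact sets $M_i\sub K$ such that
\begin{equation}\tag{$*$}
\text{for each nonempty finite $A\sub G$ there is $i$ with }\ \emptyset\ne A\cap W_i\sub M_i.
\end{equation}
Let $G$ be the union of all tame sets.

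\medskip
\noindent{\sc Claim 1.} $G$ is tame.
\medskip

By metacompactness, $G$ has a point-finite open cover $(V_j)$ with each $V_j$ inside a tame set. Let the pairs $(W_{ji},M_{ji})$ witness that this set is tame. The family $(V_j\cap W_{ji})_{j,i}$ is point-finite. The pairs $(V_j\cap W_{ji},M_{ji})$ satisfy $(*)$: given $A$, choose $V_j$ meeting $A$ and take the index $i$ which works for $A\cap V_j$.

\medskip
\noindent{\sc Claim 2.} $G=K$.
\medskip

Otherwise, apply (iii) to the closed set $K\sm G$. By regularity, there is an open $W\sub K$ such that $M=\overline{W\sm G}$ is nonempty and small. Add $(W,M)$ to the pairs given by Claim 1. A nonempty finite $A\sub G\cup W$ either meets $G$, and then an old pair works for it, or lies in $W\sm G$, and then the new pair does. So $G\cup W$ is tame, contrary to the definition of $G$.
\medskip

Now fix pairs $(W_i,M_i)$ witnessing that $K$ is tame. By Lemma \ref{coz}, there is a continuous $h_i:K\to I$ which is positive on $W_i\cap M_i$ and vanishes outside $W_i$. By the Tietze theorem, an embedding of $M_i$ into a cube extends to a continuous $e_i:K\to I^{d_i}$. Define
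\[f:K\to\prod_i\,(I\times I^{d_i}),\qquad f(x)=\big(h_i(x),\,h_i(x)e_i(x)\big)_i.\]
As $(W_i)$ is point-finite, $f$ maps $K$ continuously into the $\sigma$-product of these cubes. In the case of Theorem \ref{thm_oc} all $d_i$ are finite, so $f(x)$ has only finitely many nonzero real coordinates.

It remains to see that $f$ is injective. Let $f(x)=f(y)$ and apply $(*)$ to $\{x,y\}$; say $x\in W_i\cap M_i$. Then $h_i(y)=h_i(x)>0$, so $y\in W_i$, and therefore $y\in M_i$. Dividing by $h_i(x)$ we get $e_i(x)=e_i(y)$, whence $x=y$.
\end{proof}

\subsection{Closure-preserving covers}
Both halves of condition (iii) will come from one observation.

\begin{lem}\label{hit}
Let $\cA$ be a closure-preserving family of closed sets in a compact space, and let $N_0,N_1,\dots$ be closed sets. If each $N_0\cap\dots\cap N_m$ meets a member of $\cA$, then one member of $\cA$ meets every $N_n$.
\end{lem}

\begin{proof}
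The set $\bigcup\cA$ is compact, so it meets $\bigcap_n N_n$.
\end{proof}

For the next statement, compare \cite[Theorem 11]{Ya} and \cite[Proposition 4.2]{MPZ}.

\begin{prp}\label{scat}
Let $\cC$ be a closure-preserving closed cover of a compact space $K$. Then every nonempty $A\sub K$ has a nonempty relatively open subset contained in a member of $\cC$.
\end{prp}

\begin{proof}
An open set meeting $\overline A$ meets $A$, so we may assume that $A$ is closed. Suppose that the assertion fails, and put $N_0=A$. Given a closed $N_n\sub A$ with nonempty interior in $A$, pick $C_n\in\cC$ meeting $N_n$. That interior is not contained in $C_n$, so there is a closed $N_{n+1}\sub N_n\sm C_n$ with nonempty interior in $A$. The family $\{C_n:n\in\omega\}$ now contradicts Lemma \ref{hit}.
\end{proof}

The idea of closing off under witnesses for finite intersections goes back to Alster \cite{Al}; see also Gruenhage \cite[Theorem 3.7]{Gr} and the expositions in \cite{AK,Kr}. Those arguments proceed by induction on cardinality. We avoid it by indexing the steps with finite sets, in the spirit of Davies trees (see \cite{SS}).

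\begin{prp}\label{hm}
A compact space $K$ with a closure-preserving cover $\cC$ by metrizable compacta is hereditarily metacompact.
\end{prp}

\begin{proof}
Write $\cC=\{C_\alpha:\alpha<\lambda\}$ and let $V\sub K$ be open. By $\prec$-recursion on finite $s\sub\lambda$, we choose a countable family $\cC_s\sub\cC$ and an open set $O_s=\bigcup_{k\in\omega}N(s,k)$, with all $N(s,k)$ compact, as follows.
\begin{enumerate}[(a)]
\item Put into $\cC_s$ the sets $C_\alpha$, $\alpha\in s$. For each nonempty intersection of finitely many sets $N(t,k)$ with $t\subsetneq s$, add one member of $\cC$ meeting it. There are only countably many such intersections.
\item The set $V_s=V\sm\bigcup_{t\prec s}\bigcup\cC_t$ is open. The set $V_s\cap\bigcup\cC_s$ is Lindel\"of, being a countable union of spaces of countable weight. Use Lemma \ref{coz} to choose $O_s$ with
\[V_s\cap\bigcup\cC_s\sub O_s\sub V_s.\]
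\end{enumerate}
If $x\in V$ and $s$ is the first set with $x\in\bigcup\cC_s$, then $x\in O_s$. Thus $(O_s)$ covers $V$, and by Lemma \ref{meta} it suffices to show that it is point-finite.

If not, some point belongs to sets $N_n=N(s_n,k_n)$, $n\in\omega$, where $s_0\prec s_1\prec\dots$ We may assume that $(s_n)$ satisfies the conclusion of Lemma \ref{order}. Let $\cA$ be the union of all $\cC_t$ such that $t$ precedes some $s_n$. For each $m$, the set $s=s_0\cup\dots\cup s_{m+1}$ properly contains each of $s_0,\dots,s_m$, because $s\succeq s_{m+1}$. By (a), $N_0\cap\dots\cap N_m$ meets a member of $\cC_s$, and $\cC_s\sub\cA$.

By Lemma \ref{hit}, some $C\in\cA$ meets every $N_n$. But $C\in\cC_t$ with $t\prec s_n$ for some $t$ and $n$, and then $C$ is disjoint from $V_{s_n}\supseteq N_n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_ny} and \ref{thm_oc}]
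Propositions \ref{scat} and \ref{hm} give (ii)$\Rightarrow$(iii), and Proposition \ref{embed} gives (iii)$\Rightarrow$(i).

For (i)$\Rightarrow$(ii) we use the standard cover (see \cite{Ya,MPZ}). Let $K$ lie in a $\sigma$-product of spaces $X_\gamma$, $\gamma\in\Gamma$, which are metrizable compacta or lines, according to the case. For finite $s\sub\Gamma$, the set $K_s=\{x\in K:\supp(x)\sub s\}$ is compact and small, and these sets cover $K$. The open neighborhood $\{y\in K:\supp(y)\supseteq\supp(x)\}$ of a point $x$ misses every $K_s$ which does not contain $x$. Hence the cover is closure-preserving.

Finally, condition (iv) of Theorem \ref{thm_ny} is a restatement of (i). If $K$ lies in a $\sigma$-product of metrizable compacta, let $\cU_\gamma$ consist of the preimages in $K$, under the $\gamma$-th projection, of the members of a countable base of $X_\gamma\sm\{a_\gamma\}$. These families satisfy (iv). Conversely, given (iv), choose for each $U\in\bigcup_\gamma\cU_\gamma$ a continuous $g_U:K\to I$ with cozero set $U$. The maps $(g_U)_{U\in\cU_\gamma}$ together embed $K$ into the $\sigma$-product of the metrizable cubes $I^{\cU_\gamma}$.
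\end{proof}

\begin{rem}
Proposition \ref{hm} and Lemma \ref{order} serve only to make the proof independent of \cite{NY}; we have not compared them with the original argument there. If one quotes the implication (ii)$\Rightarrow$(i) of Theorem \ref{thm_ny}, as is done in \cite{MPZ}, both can be replaced by the following short form of \cite[Lemma 4.3]{MPZ}. Let $V$ be open in a compact subset of a $\sigma$-product of metrizable compacta. For finite $s\sub\Gamma$, Lemma \ref{coz} gives a cozero set $O_s$ with
\[\{x\in V:\supp(x)=s\}\sub O_s\sub\{x\in V:\supp(x)\supseteq s\}.\]
These sets form a point-finite cover of $V$, so $V$ is metacompact by Lemma \ref{meta}.
\end{rem}

\section{Subsequentially complete Boolean algebras}\label{sec_ba}

We identify a Boolean algebra $\fB$ with the algebra of clopen subsets of its Stone space $\ult(\fB)$, and call $\fB$ \emph{$\kappa$-Corson} if this space is. Bonnet, Kubi\'s and Todor\v{c}evi\'c asked whether a $\sigma$-complete algebra of cardinality $\kappa$ can be $\kappa$-Corson (\cite[Question 5.2]{BKT}, in the form given in \cite[Problem 10.1]{MPZ}).

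Every $\sigma$-complete algebra has Haydon's \emph{subsequential completeness property} (SCP) \cite{Ha}: each pairwise disjoint sequence has an infinite subsequence with a supremum. The following theorem was proved in \cite[Theorem 10.3]{MPZ} for regular $\kappa=|\fB|$.

\begin{thm}\label{thm_ba}
Let $\kappa$ be any infinite cardinal. A Boolean algebra with SCP and of cardinality at least $\kappa$ is not $\kappa$-Corson.
\end{thm}

In \cite[Lemma 7.8]{MPZ}, a recursion on supports produces a sequence converging to a given point of character $\kappa$. It is noted in \cite[Remark 10.2(e)]{MPZ} that the existence of such a point would yield a short proof. We run that recursion with pairs of points, for which large weight is enough. Sequences of pairs as in the next lemma have been studied in connection with the Josefson--Nissenzweig theorem, see \cite{MSZ}.

\begin{lem}\label{pairs}
If $K$ is an infinite $\kappa$-Corson compactum and $w(K)\ge\kappa$, then there are points $x_n\ne y_n$ in $K$ such that $g(x_n)-g(y_n)\to0$ for every continuous $g:K\to\er$.
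\end{lem}

\begin{proof}
If $K$ is metrizable, use a nontrivial convergent sequence and its limit. Otherwise let $K\sub\Sigma_\kappa(\er^\Gamma)$. For $S\sub\Gamma$ with $|S|<\kappa$ we have $w(\er^S)<w(K)$, so the projection of $K$ into $\er^S$ is not injective. A finite union of supports has size less than $\kappa$. We can therefore recursively choose $x_n\ne y_n$ in $K$ which agree on
\[S_n=\bigcup_{i<n}\big(\supp(x_i)\cup\supp(y_i)\big).\]
If $x_n(\gamma)\ne y_n(\gamma)$, then $\gamma\in S_m$ for all $m>n$. So each coordinate distinguishes at most one pair. The functions $g$ with $g(x_n)-g(y_n)\to0$ thus form a closed subalgebra of $C(K)$ containing the constants and the coordinate functions. By the Stone--Weierstrass theorem, it is all of $C(K)$.
\end{proof}

Say that a set \emph{splits} a pair if it contains exactly one of its two points. The next lemma can be deduced from Haydon's result that SCP implies the Grothendieck property \cite{Ha}, but it has a direct proof.

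\begin{lem}\label{split}
If $\fB$ has SCP and $x_n\ne y_n$, $n\in\omega$, are points of $K=\ult(\fB)$, then some clopen set splits $\{x_n,y_n\}$ for infinitely many $n$.
\end{lem}

\begin{proof}
We use two elementary facts. First, a clopen set disjoint from all members of a family in $\fB$ is disjoint from its supremum. Second, every infinite $Z\sub K$ meets all terms of some pairwise disjoint sequence of clopen sets: divide $K$ into two clopen parts meeting $Z$, and repeat this inside a part containing infinitely many points of $Z$.

It follows, as is well known, that no sequence of distinct points of $K$ converges. Indeed, such a sequence has a subsequence $z_k\in U_k$ with $U_k$ clopen and pairwise disjoint. A supremum of infinitely many sets $U_{2k}$ contains infinitely many $z_{2k}$ and no $z_{2k+1}$.

Suppose now that each clopen set splits $\{x_n,y_n\}$ for only finitely many $n$. Then no pair is repeated infinitely often, so by symmetry we may assume that $X=\{x_n:n\in\omega\}$ is infinite. The set $X$ has infinitely many accumulation points, since otherwise it would contain a convergent sequence of distinct points. Hence there are pairwise disjoint clopen sets $U_k$, each containing infinitely many points of $X$.

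By our assumption, $U_k$ contains both points of some pair $\{x_{n_k},y_{n_k}\}$. Choose a clopen $A_k\sub U_k$ splitting that pair, and an infinite $N\sub\omega$ for which $B=\sup_{k\in N}A_k$ exists. For $k\in N$ we have $B\cap U_k=A_k$. So $B$ splits infinitely many pairs, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ba}]
The space $\ult(\fB)$ is infinite and has weight $|\fB|\ge\kappa$. If it were $\kappa$-Corson, then Lemma \ref{pairs}, applied to characteristic functions of clopen sets, would contradict Lemma \ref{split}.
\end{proof}

\end{document}
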